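# Meromorphic continuation of motivic height zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a family over a complex curve whose generic fibre is a partial equivariant compactification $U$ of a vector group. Bilu proved that its motivic height zeta function, once the leading poles are removed, converges in the weight topology for $|T|<\mathbf L^{-1+\delta}$, for some $\delta>0$. We give the optimal form of this statement. Let $\gamma$ be the log canonical threshold on $U$ of the polar divisor of the invariant volume form. The zeta function is meromorphic for $|T|<\mathbf L^{-1+\gamma}$, and for rational points one may take $\delta=\gamma/2$. Neither constant can be improved, over any curve. For constant families over the projective line, we determine the natural boundary for every compactification. The main step shows that, up to terms of lower dimension, the local Fourier transforms of the height are sums over monomial valuations and contain no exponentials.

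## 1. Introduction

### 1.1. The arithmetic setting

Manin's problem on points of bounded height asks for the first pole of a height zeta function. Error terms and secondary terms depend on how far the function continues past that pole.

For equivariant compactifications of vector groups over number fields, Chambert-Loir and Tschinkel found the first pole, for rational points in [CLT02] and for integral points in [CLT12]. Suppose that the boundary has normal crossings, and let $\rho$ be the largest multiplicity in the invariant anticanonical divisor. The estimates of [CLT02] then continue the zeta function to $\mathrm{Re}(s)>1-1/(2\rho)$. The leading term has recently been obtained for many non-commutative groups [TTT]. In the other direction, a height zeta function can have a natural boundary, as for the cubic surface of [BSD].

### 1.2. The motivic setting

Let $\mathscr M$ be the Grothendieck ring of complex varieties, with the class $\mathbf L$ of the affine line inverted. Cohomology with compact supports gives a morphism $\mathrm{Hdg}:\mathscr M\to K_0(HS)$ to the Grothendieck ring of polarisable Hodge structures. The *weight* $w(\mathfrak a)$ is the largest weight occurring in $\mathrm{Hdg}(\mathfrak a)$, and $\widehat{\mathscr M}$ is the corresponding completion.

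Following [Bil], a series $\sum\mathfrak a_dT^d$ *converges for* $|T|<\mathbf L^{-\sigma}$ if $\limsup w(\mathfrak a_d)/2d\le\sigma$. We call it *meromorphic* on this disc if, for each $\sigma'>\sigma$, its Hodge realisation times some polynomial in $1+T\,K_0(HS)[T]$ converges for $|T|<\mathbf L^{-\sigma'}$.

**Setting 1.** Let $C$ be a smooth projective connected complex curve with function field $F$. Let $S\subset C$ be finite and $C_0=C\setminus S$. Let $\pi:\mathcal X\to C$ be a dominant morphism from an irreducible projective variety, $\mathcal U\subset\mathcal X$ an open subset, and $\mathcal L$ a line bundle. We assume:

- $X=\mathcal X_F$ is a smooth equivariant compactification of $G=\mathbf G_{a,F}^n$, and $U=\mathcal U_F$ is $G$-stable and contains $G$;
- $D=X\setminus U$ is a divisor with strict normal crossings, possibly empty;
- $\mathcal L_F=-(K_X+D)$.

**Setting 2.** For every $v\in C_0$, the set $G(F_v)\cap\mathcal U(\mathcal O_v)$ is non-empty.

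Let $M_d$ be the space of sections of $\pi$ which have $\mathcal L$-degree $d$, map the generic point into $G$, and map $C_0$ into $\mathcal U$. For $v\in S$, let $d_v$ be the largest number of components of $D$ with a common $F_v$-point. Put
$$Z(T)=\sum_d[M_d]T^d,\qquad b=\operatorname{rk}\operatorname{Pic}(U)+\sum_{v\in S}d_v .$$

Bilu's main theorem [Bil, Theorem 1] gives an integer $a\ge1$ and *some* $\delta>0$ such that $(1-(\mathbf LT)^a)^bZ(T)$ converges for $|T|<\mathbf L^{-1+\delta}$, with a non-zero effective value at $\mathbf L^{-1}$. For $U=G$, Chambert-Loir and Loeser [CL] had proved that $Z(T)$ is rational. Faisant refined Bilu's theorem to multidegrees [Fa1] and developed a theory of equidistribution of curves [Fa2]. Bilu and Faisant [BF] proved a toric analogue, also with an unspecified exponent. We know of no earlier result that gives the optimal $\delta$, or that continues $Z(T)$ past its secondary poles for general $U$.

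### 1.3. Main results

Let $\Delta=-\operatorname{div}(dx_1\wedge\dots\wedge dx_n)$ on $X$. Every component of $X\setminus G$ occurs in $\Delta$ with multiplicity at least $2$ [HT, Theorem 2.7]. Define the log canonical threshold
$$\gamma=\operatorname{lct}(U,\Delta|_U)\in(0,\infty].$$
If $\Delta$ has normal crossings, then $1/\gamma$ is the largest multiplicity of a component that meets $U$. We assume neither this nor that the components are geometrically irreducible.

**Theorem 1.** *Assume Settings 1 and 2.*

1. *The series $Z(T)$ is meromorphic for $|T|<\mathbf L^{-1+\gamma}$.*
2. *There are an integer $a\ge1$ and a polynomial $Q$, with $Q=1$ if $U=X$, such that*
$$Q(T)\,(1-(\mathbf LT)^a)^b\,Z(T)\quad\text{converges for}\quad|T|<\mathbf L^{-1+\gamma/2}.$$
*The polynomial $Q$ is a product of factors $1-\mathbf L^{-A}(\mathbf LT)^\lambda$ with positive integers $A,\lambda$. If $U=X$ or $S\ne\varnothing$, the value of the series at $\mathbf L^{-1}$ is non-zero.*

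Since $1/Q$ converges beyond $\mathbf L^{-1}$, this recovers the convergence and non-vanishing in Bilu's theorem. The last proviso is needed: the complement of the diagonal in $\mathbf P^1\times\mathbf P^1$ has no section over $\mathbf P^1$.

Both exponents are best possible.

**Theorem 2.** *For each $j\ge2$ there is a complex threefold $X_0$ with $\gamma=1/(3j)$ and the following property. For every curve $C$, and all data as in Settings 1 and 2 with $U=X=X_0\otimes F$:*

1. *$Z(T)$ is meromorphic on no disc larger than $|T|<\mathbf L^{-1+\gamma}$;*
2. *no series $(1-(\mathbf LT)^a)^{b'}Z(T)$ converges on a disc larger than $|T|<\mathbf L^{-1+\gamma/2}$.*

For a given variety the zeta function may continue further. For rational curves we find exactly how far. A constant family has a single local factor $\Theta(T)$ over $C_0$, the rational function (4.4) below. Its zeros lie in a non-archimedean field defined in §3.1, where *cyclotomic* zeros are also defined. If $\Theta$ has coefficients in $\mathbf Z[\mathbf L^{\pm1}]$, a cyclotomic zero is a root of unity times a rational power of $\mathbf L$.

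**Theorem 3.** *Suppose that $C=\mathbf P^1$, and that $\mathcal X,\mathcal U,\mathcal L$ and the action come by base change from $\mathbf C$. If all zeros of $\Theta$ are cyclotomic, then $\mathrm{Hdg}(Z)$ is rational. Otherwise, the radius of meromorphy of $Z$ is the least absolute value of a non-cyclotomic zero of $\Theta$.*

Theorem 1 also makes optimal the unspecified proportion of Hodge–Deligne coefficients in [Bil, Corollary 2].

**Corollary 4.** *If $U=X$, there are a constant $c$ and a quasi-polynomial $p:\mathbf Z\to\widehat{\mathscr M}$ of degree $b-1$ such that*
$$w\big([M_d]\mathbf L^{-d}-p(d)\big)\le c-\gamma d\qquad(d\ge0).$$
*For the threefolds of Theorem 2, $\gamma$ cannot be replaced by a larger number.*

We do not determine the best exponents for each individual non-constant model. Section 6.5 shows that the radius of meromorphy is not determined by $X$ alone. It also shows that $Q$ cannot be dropped for integral points: Bilu's $\delta$ can be forced arbitrarily close to $0$ while $n$, $\gamma$ and the multiplicities of $\Delta$ stay fixed.

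### 1.4. Sketch of proof

As in [CL] and [Bil], the Poisson formula writes $Z(T)$ as a sum of motivic Euler products, indexed by a finite-dimensional space $V$ of characters (Section 4). The difficulty is that the poles of these products might move with the character, so that the sum would not be meromorphic.

Proposition 5.2 rules this out. Up to terms of lower dimension, the local factor at $\xi\in V$ is a sum over the monomial valuations at which $\xi$ has no pole. Only finitely many sets of valuations occur as $\xi$ varies.

We then adapt the factorisation method of Estermann [Est] and Kurokawa [Kur]. It expresses $Z(T)$ as a finite sum of convergent series times infinite products of Kapranov zeta functions. Up to this point only the dimensional filtration is used, so vanishing cycles and mixed Hodge modules are not needed. Theorem 3 follows from a non-archimedean analogue of Estermann's theorem, proved in Section 3.

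## 2. Motivic Euler products

This section recalls Bilu's construction and proves the factorisation that we need.

### 2.1. Grothendieck rings with exponentials

For a complex variety $Y$, let $\mathscr M_Y$ and $\mathscr E_Y$ be the localised Grothendieck rings of $Y$-varieties and of $Y$-varieties with exponentials [Bil, §2.1]. The group $\mathscr E_Y$ is generated by classes $[W,\varphi]\mathbf L^c$, with $W$ a $Y$-variety and $\varphi:W\to\mathbf A^1$ a morphism. They satisfy the cut-and-paste relations and $[W\times\mathbf A^1,\mathrm{pr}_2]=0$. Pushforward to a point is written $\sum_{y\in Y}$.

As in [CL, Lemma 1.1.3], the formula
$$\operatorname{ret}[W,\varphi]=[\varphi^{-1}(0)]-[\varphi^{-1}(1)]$$
defines an $\mathscr M_Y$-linear retraction $\mathscr E_Y\to\mathscr M_Y$.

Let $\mathrm{Fil}_d$ be the subgroup generated by the classes $[W,\varphi]\mathbf L^c$ with $c+\dim_YW\le d$, where $\dim_Y$ is the largest dimension of a fibre. The retraction preserves this filtration. Elements of $\mathrm{Fil}_d\mathscr M$ have weight at most $2d$.

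**Lemma 2.1.**

1. *Suppose that $\mathbf G_a$ acts on $W$ over $Y$, with $\varphi(\tau\cdot x)=\varphi(x)+\tau\epsilon(x)$ for an invariant unit $\epsilon$. Then $[W,\varphi]=0$.*
2. *Suppose that $\varphi$ is a unit and that $\mathbf G_m$ acts on $W$ over $Y$, with $\varphi(\tau\cdot x)=\tau^{-1}\varphi(x)$. Then $[W,\varphi]=-[\varphi^{-1}(1)]$.*

*Proof.* The action identifies $(W,\varphi)$ with $(\varphi^{-1}(0)\times\mathbf A^1,\mathrm{pr}_2)$ in the first case, and with $(\varphi^{-1}(1)\times\mathbf G_m,\mathrm{pr}_2)$ in the second. ∎

### 2.2. Symmetric powers and Euler products

Let $Y$ be quasi-projective over a variety $B$. By [Bil, §§3.5–3.7] there are symmetric powers $S^j:\mathscr E_Y\to\mathscr E_{S^j(Y/B)}$ with
$$S^j([W,\varphi]\mathbf L^c)=[S^j(W/B),\varphi^{(j)}]\,\mathbf L^{jc},\qquad S^j(\mathfrak a+\mathfrak b)=\sum_iS^i\mathfrak a\boxtimes S^{j-i}\mathfrak b.\tag{2.1}$$
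Here $\varphi^{(j)}$ adds up the values of $\varphi$.

Let $f=1+\sum_{\mathbf m\ne0}f_{\mathbf m}\mathbf u^{\mathbf m}$ be a power series over $\mathscr E_Y$ in finitely many variables. Its Euler product $\prod_{Y/B}f\in\mathscr E_B[[\mathbf u]]$ is defined as follows. For each family $(j_{\mathbf m})$ with $\sum j_{\mathbf m}\mathbf m=\mathbf n$, restrict $\boxtimes_{\mathbf m}S^{j_{\mathbf m}}f_{\mathbf m}$ to configurations of distinct points of $Y$. The sum of these classes is the coefficient of $\mathbf u^{\mathbf n}$.

This construction commutes with base change in $B$, and
$$\prod_{Y/B}(fg)=\prod_{Y/B}f\cdot\prod_{Y/B}g.$$
The identity is proved in [Bil, §3.9] when one factor has effective coefficients. The general case follows on choosing an effective series $h$ with $fh$ effective, as is done there.

For $\mathfrak b\in\mathscr M_Y$, let $\zeta_{\mathfrak b/Y}(t)\in\mathscr M_Y[[t]]$ be the Kapranov zeta function formed with symmetric powers over $Y$. When $Y$ is a point we write $\zeta_{\mathfrak b}$. If $\mathfrak b\in\mathrm{Fil}_d$, then by (2.1) the coefficient of $t^j$ lies in $\mathrm{Fil}_{jd}$. With $\mathfrak a=\sum_{y\in Y}\mathfrak b$, one has
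$$\prod_Y\zeta_{\mathfrak b/Y}(\mathbf u^{\mathbf m})=\zeta_{\mathfrak a}(\mathbf u^{\mathbf m}).\tag{2.2}$$
For $\mathfrak b=[W]\mathbf L^c$, this says that a zero-cycle on $W$ is a finite family of zero-cycles on the fibres. The general case follows by multiplicativity.

### 2.3. Factorisation

Let $C_1$ be a curve. Call an element of $\mathscr E_{C_1\times B}$ *negligible* if it is a combination of classes $[W,\varphi]\mathbf L^c$ with $c+\dim_BW\le0$. The dimension is taken over $B$, not over $C_1\times B$. Negligible elements form an ideal of $\mathrm{Fil}_0\mathscr E_{C_1\times B}$.

**Proposition 2.2.** *Let $f\in\mathscr E_{C_1\times B}[[\mathbf u]]$ and $h\in(\mathrm{Fil}_0\mathscr M_{C_1})[[\mathbf u]]$ have constant term $1$. If the coefficients of $f-h$ are negligible, then*
$$\prod_{C_1\times B/B}f=R(\mathbf u)\prod_{\mathbf m\ne0}\zeta_{\mathfrak a_{\mathbf m}}(\mathbf u^{\mathbf m}).$$
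*Here $R$ has constant term $1$ and coefficients in $\mathrm{Fil}_0\mathscr E_B$, and $\mathfrak a_{\mathbf m}\in\mathrm{Fil}_1\mathscr M$. If $|\mathbf m|=1$, then $\mathfrak a_{\mathbf m}=\sum_{v\in C_1}h_{\mathbf m}$.*

*Proof.* The non-constant coefficients of $g=f/h=1+(f-h)/h$ are negligible. By (2.1), the condition $c+\dim_BW\le0$ passes to symmetric powers. It also passes to products over $B$ and to open subsets. So $R=\prod g$ has coefficients in $\mathrm{Fil}_0\mathscr E_B$.

By induction on $|\mathbf m|$, write $h=\prod_{\mathbf m\neq0}\zeta_{\mathfrak b_{\mathbf m}/C_1}(\mathbf u^{\mathbf m})$. At each step we divide by a series with coefficients in the ring $\mathrm{Fil}_0\mathscr M_{C_1}$, so every $\mathfrak b_{\mathbf m}$ lies in that ring. Now apply (2.2). ∎

## 3. Convergence and natural boundaries of Euler products

We first turn series into functions over a non-archimedean field. We then find the natural boundary of an Euler product with constant factors over the affine line.

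### 3.1. Characters

Write $\lambda_{-t}(H)=\sum_i(-t)^i[\Lambda^iH]$. The cohomology of a symmetric power is the graded symmetric power of the cohomology. Hence
$$\mathrm{Hdg}(\mathfrak a)=[H^+]-[H^-]\quad\Longrightarrow\quad\mathrm{Hdg}(\zeta_{\mathfrak a}(t))=\frac{\lambda_{-t}(H^-)}{\lambda_{-t}(H^+)}.\tag{3.1}$$

Let $\Gamma$ be a lattice, written multiplicatively, with a homomorphism $w:\Gamma\to\mathbf Z$ and an element $q$ of weight $2$. On $\Lambda=\mathbf Z[\Gamma]$ put $|x|=2^{w(x)/2}$, where $w(x)$ is the top weight of $x$. Let $\mathbb K$ be the completion of $\operatorname{Frac}\Lambda$. We use two instances.

- The Hodge–Deligne polynomial $HD$ takes values in $\mathbf Z[x^{\pm1},y^{\pm1}]$, with $q=xy$. It does not increase weights.
- Finitely many polarisable Hodge structures, together with $\mathbf Q(-1)$, generate the representations of a connected reductive Mumford–Tate group. Let $\Gamma$ be the character lattice of a maximal torus over $\mathbf C$, and $q$ the character of $\mathbf Q(-1)$. The character map $\mathrm{ch}$ is injective on the representation ring and preserves weights.

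In both cases, a series meromorphic for $|T|<\mathbf L^{-\sigma}$ gives a meromorphic function on the disc $|T|<|q|^{-\sigma}$ over $\mathbb K$. By Weierstrass preparation, such a function, if non-zero, has finitely many zeros and poles on each smaller closed disc.

A *monomial* is an element $\mu=\kappa T^c$ with $\kappa\in\Gamma$ and $c=c(\mu)\ge1$. A point of $\overline{\mathbb K}$ is *cyclotomic* if it is a zero of some $1-\mu$. For points algebraic over $\operatorname{Frac}\Lambda$, this notion does not change when $\Gamma$ is enlarged.

Every $\theta\in1+T\Lambda[[T]]$ has a unique expansion $\theta=\prod_\mu(1-\mu)^{-e_\mu}$, with integers $e_\mu$ that are almost all zero in each degree. Put
$$\theta^q=\prod_\mu(1-q\mu)^{-e_\mu}.$$
By (2.2) and (3.1), this is the realisation of the Euler product over $\mathbf A^1$ with constant factor $\theta$. It is a power in the sense of [GLM].

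### 3.2. An Estermann theorem

The next result is a non-archimedean counterpart of the conjecture on products $\prod_pW(p,p^{-s})$ discussed in [dSW, Chapter 5]. It is not needed for Theorems 1 and 2.

**Proposition 3.1.** *Let $\theta$ be a polynomial in $1+T\Lambda[T]$ divided by a finite product of factors $1-\mu$. If all zeros of $\theta$ are cyclotomic, then $\theta^q$ is a finite product. Otherwise, let $r$ be the least absolute value of a non-cyclotomic zero. Then $\theta^q$ is meromorphic for $|T|<r$, with cyclotomic poles, and is meromorphic on no larger disc.*

*Proof.* An irreducible polynomial with a cyclotomic zero has the form $\pm\Phi_k(\mu_0)$, with $\Phi_k$ a cyclotomic polynomial and $\mu_0$ a primitive monomial. It is therefore a finite product of factors $(1-\mu)^{\pm1}$. So we may assume that $\theta\ne1$ is a polynomial without cyclotomic zeros.

Define the *depth* $\eta(\mu)$ by $|\mu|=|q|^{-\eta(\mu)}$ on the circle $|T|=r$. Depths lie in a discrete subgroup of $\mathbf Q$, and $q$ has depth $-1$. By the Newton polygon, all monomials of $\theta$ have depth $\ge0$, and its part $\theta_0$ of depth $0$ is not constant.

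If $e_\mu\ne0$, then $\mu$ is a product of monomials of $\theta$, so $\eta(\mu)\ge0$. On any smaller closed disc, $|q\mu|$ therefore tends to $0$ as $c(\mu)\to\infty$. This gives meromorphy for $|T|<r$, with cyclotomic poles.

*There is a depth at which infinitely many $e_\mu$ are non-zero.* Otherwise $\theta_0$ is a finite product of factors $(1-\mu)^{\pm1}$, and the product for $\theta/\theta_0$ converges on $|T|\le r$. Then $\theta$ vanishes at the zeros of $\theta_0$, which are cyclotomic. This was excluded.

Let $\eta_0$ be the least such depth, and put
$$\theta_1=\prod_{\eta(\mu)\ge\eta_0}(1-\mu)^{-e_\mu},\qquad\Pi=\theta_1^q.$$
We have removed finitely many factors. Suppose that $\Pi$ is meromorphic beyond the circle $|T|=r$. We derive a contradiction in three cases.

*Case $\eta_0<1$.* If $\eta(\mu)<1$, the zeros of $1-q\mu$ lie on the circle of radius $r|q|^{-(1-\eta(\mu))/c(\mu)}<r$. Each circle receives finitely many of the factors, so infinitely many circles occur. By uniqueness of the expansion, the factors belonging to one circle have a non-constant product. So $\Pi$ has infinitely many zeros or poles in $|T|\le r$, a contradiction.

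Now let $\eta_0\ge1$, and write $\vartheta=T\,d/dT$. We make two observations.

(a) Each homogeneous part of $\theta_1$ and of $L_1=\vartheta\log\theta_1$, for the depth grading, is rational. Its denominator is a product of factors $1-\mu$, with $\mu$ in the finite set $\mathcal S$ of monomials of depth $0$ having $e_\mu\ne0$. The part of $\theta_1$ of depth $\eta_0$ is $E=\sum_{\eta(\mu)=\eta_0}e_\mu\mu$. The part of $L_1$ of least depth is $\vartheta E$.

(b) The homogeneous parts of $\Pi$ and of $L=\vartheta\log\Pi$ are rational, with poles in one finite set. Indeed, there is a non-zero $P\in\mathbb K[T]$ such that $P\Pi$ and $PL$ converge on $|T|\le r$. The homogeneous parts of these two series are polynomials. By induction on the depth, those of $\Pi$ and $L$ have as denominators powers of the lowest part of $P$.

*Case $\eta_0=1$.* By (b), the part $\Pi_0=\prod_{\eta(\mu)=1}(1-q\mu)^{-e_\mu}$ of depth $0$ is rational, with $M$ zeros and poles, say. By (a), the sum of the $|e_\mu|$ with $\eta(\mu)=1$ and $c(\mu)=c$ grows polynomially in $c$.

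Specialise by a general unitary character of $\Gamma$. Then $\Pi_0$ becomes a complex rational function with at most $M$ zeros and poles, none in the open unit disc. The coefficients of its logarithmic derivative are therefore bounded by $M$. Integrating over the characters, we find $\vartheta\log\Pi_0=\sum\ell_\nu\nu$ with $|\ell_\nu|\le M$ for every monomial $\nu$. Möbius inversion gives, for $\eta(\mu)=1$,
$$c(\mu)\,e_\mu=\sum_{\nu^j=q\mu}\mathrm{M\ddot ob}(j)\,\ell_\nu .$$
The number of terms is at most the number of divisors of $c(\mu)$. So the integer $e_\mu$ vanishes when $c(\mu)$ is large, a contradiction.

*Case $\eta_0>1$.* Let $\psi_d$ raise $T$ and every element of $\Gamma$ to the power $d$. With $N=\sum_{\eta(\mu)\ge\eta_0}c(\mu)e_\mu\mu$, we have $L_1=\sum_j\psi_jN$ and $L=\sum_jq^j\psi_jN$. Möbius inversion gives the identity underlying Bourqui's Euler products [Bou]:
$$L=\sum_{d\ge1}\Big(\sum_{j\mid d}\mathrm{M\ddot ob}(d/j)\,q^j\Big)\psi_dL_1 .$$
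The $d$-th term begins in depth $d(\eta_0-1)$. For a prime $p$, the part of $L$ of depth $p(\eta_0-1)$ is therefore $q^p\psi_p(\vartheta E)$ plus terms with $d<p$. By (a), those terms have poles only where $\mu^d=1$ for some $\mu\in\mathcal S$.

Since $\vartheta E$ is not a polynomial, it has a pole along some $\Phi_k(\mu_0)$ with $\mu_0$ primitive. So $\psi_p(\vartheta E)$ has a pole along $\Phi_{kp}(\mu_0)$. For large $p$, this polynomial divides no $1-\mu^d$ with $\mu\in\mathcal S$ and $d<p$, so the pole is not cancelled. Letting $p$ vary contradicts (b). ∎

## 4. The Poisson formula

We choose a good model and derive the Poisson formula on it. The formula is due to Hrushovski and Kazhdan [HK] and, in families, to Bilu [Bil, Chapter 5]. We include a proof in the form that we use.

### 4.1. Geometric setting

Functorial principalisation [Kol, Theorem 3.35] gives a $G$-equivariant morphism $X'\to X$, an isomorphism over $G$, such that $X'\setminus G=\bigcup_{i\in I}D_i$ has strict normal crossings. It is a sequence of blow-ups whose smooth centres have normal crossings with the transform of $D$ and the earlier exceptional divisors. If $X\setminus G$ already has strict normal crossings, take $X'=X$.

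On $X'$, write $\sum\rho_iD_i$ for the polar divisor of $dx_1\wedge\dots\wedge dx_n$, and $\sum\lambda_iD_i$ for the pullback of $\Delta-D$. Then $\lambda_i\ge1$, and
$$A_i=\lambda_i-\rho_i+1\ge0$$
is the log discrepancy of $D_i$ for the pair $(X,D)$.

Let $J$ be the set of $i$ such that the image of $D_i$ meets $U$. For $i\in J$ we have $A_i\ge1$, with equality exactly when $D_i$ is not exceptional. Thus
$$\gamma=\min_{i\in J}A_i/\lambda_i,\qquad\operatorname{rk}\operatorname{Pic}(U)=\#\{i\in J:A_i=1\}.$$
We use variables $u_i$, which will be specialised to
$$u_i=\mathbf L^{\rho_i-1}T^{\lambda_i}=\mathbf L^{-A_i}(\mathbf LT)^{\lambda_i}.\tag{4.1}$$

By resolution of singularities, choose a smooth projective model $\mathcal X'\to\mathcal X$ of $X'$ and a finite set $\Sigma\supset S$, with complement $C_1$, such that:

- the closures $\mathcal D_i$ and the components $E_\beta$ of the fibres over $\Sigma$ form a divisor with strict normal crossings;
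- $\mathcal X'$ and all intersections of the $\mathcal D_i$ are smooth over $C_1$;
- the complement of the preimage $\mathcal U'$ of $\mathcal U$ is the union of the $\mathcal D_i$ with $i\notin J$ and of some $E_\beta$;
- the pullback of $\mathcal L$ is $\mathcal O(\sum\lambda_i\mathcal D_i+\sum e_\beta E_\beta)$.

Sections with generic point in $G$ lift uniquely to $\mathcal X'$, so the classes $[M_d]$ are unchanged. Since $\mathcal X'$ is regular, local sections lie in the smooth locus of $\mathcal X'\to C$.

**Lemma 4.1.** *There is a vector bundle $\mathcal G$ on $C$, with generic fibre $G$, whose action extends to $\mathcal X'$. It preserves every $\mathcal D_i$ and every $E_\beta$.*

*Proof.* Embed $\mathcal X'$ in $\mathbf P(\mathcal W)$, where $\mathcal W$ is the direct image of a relatively very ample line bundle. This line bundle is $G$-linearisable on $X'$ [CLT02, §1]. So $G$ acts on $\mathcal W_F$ by $g\mapsto\exp N(g)$, with $N$ linear and every $N(g)$ nilpotent. Choose $\mathcal G$ with $N(\mathcal G)\subset\mathcal End(\mathcal W)$. Then $\mathcal G$ acts on $\mathbf P(\mathcal W)$ and preserves the closures of $X'$ and of the $D_i$. Its fibres are connected, so it preserves the $E_\beta$. ∎

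Enlarge $\Sigma$ so that $\mathcal X'\setminus\bigcup\mathcal D_i$ equals $\mathcal G$ over $C_1$, and so that there is an étale map $t:C_1\to\mathbf A^1$. At $v\in C_1$ we write $t$ for the uniformiser $t-t(v)$. At $v\in\Sigma$, $t$ is any uniformiser in $F$. Put
$$V=H^0(C,\mathcal G^\vee\otimes\Omega_C)=H^1(C,\mathcal G)^\vee .$$
Write $\xi\in V$ as $f_\xi\,dt$, with $f_\xi$ a linear form on $G$.

### 4.2. Principal parts

A *principal part* at $v$ is an element of $G(F_v)/\mathcal G(\mathcal O_v)$. By Lemma 4.1 it has well-defined contact orders $\mathbf m\in\mathbf N^I$ with the $\mathcal D_i$. If $v\in\Sigma$, it also determines a component $E_\beta$.

For fixed $\mathbf m$ and $\beta$, let $P_{\mathbf m}$ be the set of such principal parts. Let $\mathrm{Cont}_{\mathbf m,N}$ be the variety of $\mathcal O_v/t^N$-points of the smooth locus with these invariants. For large $N$, the principal part of an arc depends algebraically on its reduction modulo $t^N$. Thus $P_{\mathbf m}$ is constructible, being the image of $\mathrm{Cont}_{\mathbf m,N}$. Over $C_1$ we make the same definitions in a family.

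On the smooth locus, the determinant of the infinitesimal action $\pi^*\mathcal G\to T_{\mathcal X'/C}$ has divisor $\sum\rho_i\mathcal D_i+\sum\rho_\beta E_\beta$, for some integers $\rho_\beta$. Over $C_1$, put $\rho_\beta=e_\beta=0$.

**Lemma 4.2.** *For large $N$, the map $\mathrm{Cont}_{\mathbf m,N}\to P_{\mathbf m}$ is a piecewise trivial fibration in affine spaces of dimension $nN-\sum\rho_im_i-\rho_\beta$.*

*Proof.* The fibres are the orbits of the vector group $\mathcal G(\mathcal O_v/t^N)$. The stabiliser of a jet $x$ has as Lie algebra the kernel of $\mathcal G\to x^*T_{\mathcal X'/C}$ modulo $t^N$. For large $N$, its dimension is the order $\sum\rho_im_i+\rho_\beta$ of the determinant. A principal part over any field lifts to an arc over that field, so every fibre has a rational point. In characteristic zero it is therefore an affine space. Spreading out gives piecewise triviality. ∎

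Let $\mathrm{res}$ be the function $(g,\xi)\mapsto\operatorname{res}_v(f_\xi(g)\,dt)$. Define the local factor
$$\begin{aligned}Z_\beta(\mathbf u,\xi)&=\sum_{\mathbf m}[P_{\mathbf m}\times V,\mathrm{res}]\prod_i(\mathbf L^{1-\rho_i}u_i)^{m_i}\\&=\mathbf L^{\rho_\beta}\sum_{\mathbf m}\mathbf L^{|\mathbf m|-nN}[\mathrm{Cont}_{\mathbf m,N}\times V,\mathrm{res}]\,\mathbf u^{\mathbf m}\ \in\mathscr E_V[[\mathbf u]].\end{aligned}\tag{4.2}$$
The sum runs over $\mathbf N^I$ if $v\in S$, and over $\mathbf N^J$ if $v\in C_0$. In each term, $N$ is large in terms of $\mathbf m$. The same formula defines $Z_{C_1}(\mathbf u,\xi)\in\mathscr E_{C_1\times V}[[\mathbf u]]$, whose constant term is $1$.

For $I'\subset I$, let $\mathcal D_{I'}^\circ$ be the set of points lying on exactly those $\mathcal D_i$ with $i\in I'$. We take it inside the smooth part of the fibre on $E_\beta$, or over $C_1$. If $\mathbf m$ has support $I'$, local coordinates give
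$$[\mathrm{Cont}_{\mathbf m,N}]=[\mathcal D_{I'}^\circ](\mathbf L-1)^{|I'|}\mathbf L^{n(N-1)-|\mathbf m|}.$$
So the coefficients of (4.2) lie in $\mathrm{Fil}_{\rho_\beta}$, and
$$Z_\beta(\mathbf u,0)=\mathbf L^{\rho_\beta-n}\sum_{I'}[\mathcal D_{I'}^\circ]\prod_{i\in I'}\frac{(\mathbf L-1)u_i}{1-u_i}.\tag{4.3}$$
For a constant family, with strata $D_{I'}^\circ$ defined over $\mathbf C$, we put
$$\Theta(T)=\mathbf L^{-n}\sum_{I'\subset J}[D_{I'}^\circ]\prod_{i\in I'}\frac{(\mathbf L-1)\mathbf L^{\rho_i-1}T^{\lambda_i}}{1-\mathbf L^{\rho_i-1}T^{\lambda_i}}.\tag{4.4}$$

### 4.3. Summation over characters

For $v\in\Sigma$, put $Z_v(T,\xi)=\sum_\beta T^{e_\beta}Z_\beta(\mathbf u,\xi)$, specialised by (4.1). The sum is over the components of multiplicity one above $v$. If $v\in C_0$, we keep only those meeting $\mathcal U'$.

**Proposition 4.3.** *After the specialisation (4.1),*
$$Z(T)=\mathbf L^{\chi(C,\mathcal G)}\sum_{\xi\in V}\ \prod_{v\in\Sigma}Z_v(T,\xi)\prod_{C_1\times V/V}Z_{C_1}(\mathbf u,\xi).$$

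*Proof.* Let $P(d)$ be the set of finitely supported families of principal parts which are integral over $C_0$ and have total degree $d$. It is a finite union of products of sets $P_{\mathbf m}$ over $\Sigma$ with configuration spaces of points of the $P_{\mathbf m}$ over $C_1$. By the definition of the Euler product, the coefficient of $T^d$ in the sum over $\xi$ is $[P(d)\times V,\sum_v\mathrm{res}_v]$.

Consider the exact sequence
$$0\to H^0(C,\mathcal G)\to G(F)\to\bigoplus_vG(F_v)/\mathcal G(\mathcal O_v)\to H^1(C,\mathcal G)\to0 .$$
By Serre duality, the linear form $\sum_v\mathrm{res}_v$ on $V$ is zero exactly above the image $P^0(d)$ of $M_d$. By Lemma 2.1(1), the coefficient is therefore $\mathbf L^{h^1}[P^0(d)]$. The map $M_d\to P^0(d)$ is piecewise a torsor under the vector group $H^0(C,\mathcal G)$, so $[M_d]=\mathbf L^{h^0}[P^0(d)]$. ∎

## 5. Analysis of the local factors

We compute the part of $Z_{C_1}(\mathbf u,\xi)$ of top dimension. We then treat the places of $S$, which matter only for integral points.

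### 5.1. Places in $C_1$

Let $\mathbf m\in\mathbf N^J$ be non-zero, with support of cardinality $s$. Let $W$ be an irreducible component of $\bigcap_{m_i>0}\mathcal D_i$ over $C_1$.

For each $W$, fix an affine open set $\Omega$ over $C_1$ that meets $W$ and no other divisor $\mathcal D_i$. Choose it with étale coordinates $t,z_i,y_j$, where $z_i=0$ defines $\mathcal D_i$ and $W\cap\Omega=\{z=0\}$. The coordinates identify the completion along $W$ with $\mathcal O(W\cap\Omega)[[z]]$. We obtain an expansion
$$f_\xi=\sum_{\mathbf k\in\mathbf Z^s}f_{\xi,\mathbf k}\,z^{\mathbf k},\qquad f_{\xi,\mathbf k}\in\mathcal O(W\cap\Omega).\tag{5.1}$$
It is linear in $\xi$, and its exponents are bounded below.

The pair $\nu=(W,\mathbf m)$ defines the monomial valuation $\nu(f_\xi)=\min\{\langle\mathbf k,\mathbf m\rangle:f_{\xi,\mathbf k}\ne0\}$. Put
$$V_\nu=\{\xi\in V:\nu(f_\xi)\ge0\}.$$

**Lemma 5.1.** *There are only finitely many distinct subspaces $V_\nu$.*

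*Proof.* Fix $W$, and let $K_{\mathbf k}$ be the kernel of $\xi\mapsto f_{\xi,\mathbf k}$. Order the exponents coordinatewise. Call $\mathbf k$ essential if $K_{\mathbf k}$ does not contain $\bigcap_{\mathbf k'<\mathbf k}K_{\mathbf k'}$.

An increasing chain of essential exponents has at most $\dim V$ terms. By Dickson's lemma, there are finitely many essential exponents. The set $\{\langle\mathbf k,\mathbf m\rangle<0\}$ is closed under decreasing $\mathbf k$. So $V_\nu$ is the intersection of the $K_{\mathbf k}$ over its essential elements. ∎

Call a locally closed subset $B\subset V$ *adapted* if every $V_\nu$ either contains $B$ or is disjoint from it. By Lemma 5.1, $V$ has a finite partition into adapted subsets. For adapted $B$, put
$$h_B=1+\sum_{\nu=(W,\mathbf m):\ B\subset V_\nu}[W]\,\mathbf L^{s-n}\,\mathbf u^{\mathbf m}\ \in(\mathrm{Fil}_0\mathscr M_{C_1})[[\mathbf u]].$$

**Proposition 5.2.** *Over $C_1\times B$, all coefficients of $Z_{C_1}(\mathbf u,\xi)-h_B$ are negligible.*

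*Proof.* Fix $\nu=(W,\mathbf m)$. The jets in $\mathrm{Cont}_{\mathbf m,N}$ centred on $W$ form an irreducible variety of total dimension $1+nN-|\mathbf m|$. In (4.2), any subset of smaller dimension over $B$ thus gives a negligible term. In particular, we may keep only the jets centred on $W\cap\Omega$. Such a jet consists of a jet of $W\cap\Omega$ and of truncated series $z_i=c_it^{m_i}+\cdots$ with $c_i\ne0$.

Suppose that $B\subset V_\nu$. Every term of (5.1) is then regular along these arcs, so the residue vanishes. The contribution is $[W\cap\Omega](\mathbf L-1)^s\mathbf L^{-n}$. It differs from $[W]\mathbf L^{s-n}$ by a negligible class.

Suppose that $B\cap V_\nu=\varnothing$. After a finite partition of $B$, we may assume that $\nu(f_\xi)=-d$ is constant, with $d\ge1$. Along an arc centred at $x$, the coefficient of $t^{-d}$ in $f_\xi$ is
$$\phi=\sum_{\langle\mathbf k,\mathbf m\rangle=-d}f_{\xi,\mathbf k}(x)\,c^{\mathbf k}.$$
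For every $\xi\in B$, this is a non-zero function on $(W\cap\Omega)\times\mathbf G_m^s$. So the locus $\phi=0$ is negligible, and we restrict to $\phi\ne0$.

If $d\ge2$, let $\tau\in\mathbf G_a$ act by $z_i\mapsto z_i\exp(\tau m_it^{d-1})$. This fixes $\phi$ and multiplies $z^{\mathbf k}$ by $\exp(\tau\langle\mathbf k,\mathbf m\rangle t^{d-1})$. The terms of order at least two in $\tau$ have $t$-adic order at least $-d+2(d-1)\ge0$. Among the terms linear in $\tau$, only those with $\langle\mathbf k,\mathbf m\rangle=-d$ have a pole. The residue thus changes by $-d\tau\phi$, and the contribution is zero by Lemma 2.1(1).

If $d=1$, the residue is $\phi$. The action $z_i\mapsto\tau^{m_i}z_i$ of $\mathbf G_m$ multiplies it by $\tau^{-1}$. By Lemma 2.1(2), the contribution is minus that of the hypersurface $\phi=1$, which is negligible. ∎

### 5.2. Places in $S$

Let $Y\to X'$ be a log resolution which is an isomorphism over $G$. For a component $E$ of $Y\setminus G$, let $\lambda(E)\ge1$ be the order of $\Delta-D$ along $E$. Let $A(E)\ge0$ be its log discrepancy for $(X,D)$. Put $u_E=\mathbf L^{-A(E)}(\mathbf LT)^{\lambda(E)}$.

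The next lemma follows the method of [CL, §§5.3 and 6.5].

**Lemma 5.3.** *Let $v\in S$. There is a finite partition of $V$ into locally closed subsets $B$, on each of which $Z_v(T,\xi)$ is a finite sum of terms*
$$P(T)\prod_{E\in\mathcal F}(1-u_E)^{-1},\qquad P\in\mathscr E_B[T,T^{-1}].$$
*For each term there are $\xi\in B(\mathbf C)$, a resolution $Y$ and a point of $Y(F_v)$ with the following property. The members of $\mathcal F$ are distinct boundary components through this point, and $f_\xi$ has no pole along them.*

*Proof.* By Noetherian induction, it suffices to treat a dense open subset $B$ of an irreducible subvariety of $V$. Work over $C_1\cup\{v\}$. Resolve the indeterminacy of $f=f_\xi$ on $\mathcal X'\times B$, blowing up only above the boundary and the fibre at $v$. After shrinking $B$, we obtain $\mathcal Y$ on which $f$ is a morphism to $\mathbf P^1$, and on which the boundary and that fibre have strict normal crossings relative to $B$.

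We use the change of variables lemma ([DL, Lemma 3.4], [Loo, Lemma 9.2]). It says that jets of large order along which the Jacobian has order $e$ map to their image by a piecewise trivial fibration with fibre $\mathbf A^e$. Apply it at the points of $B$ and spread out. Then (4.2) becomes the same expression on $\mathcal Y$. Up to a monomial in $\mathbf L$ and $T$ depending on the vertical component, the arcs with contact orders $(m_E)$ contribute
$$\mathbf L^{|\mathbf m|-nN}[\mathrm{Cont}_{\mathbf m,N},\mathrm{res}]\prod_Eu_E^{m_E}.$$

Cut the strata of the fibre into finitely many pieces, each contained in a coordinate chart where
$$f=\epsilon\,t^{-c_0}\prod z_E^{-c_E}.$$
Here the exponents $c_0,c_E$ are non-negative, and $\epsilon$ is a unit unless they all vanish.

If $\sum c_Em_E\ge2$, put $d=c_0+\sum c_Em_E$ and choose $E$ with $c_Em_E>0$. The action $z_E\mapsto z_E\exp(\tau t^{d-1})$ changes the residue by $-c_E\tau$ times the leading coefficient of $f$. So the contribution vanishes by Lemma 2.1(1).

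Otherwise, the $m_E$ with $c_E>0$ are bounded, and $f$ has a pole of order at most $c_0+1$. Once $m_E>c_0+1$, the residue does not involve $z_E$, and the normalised class does not depend on $m_E$. Summing geometric series gives terms of the stated form, in which $\mathcal F$ consists of divisors with $c_E=0$ containing the piece. A complex point of the piece lifts to an $F_v$-point of their intersection, by Hensel's lemma. ∎

**Lemma 5.4.** *Let $E_1,\dots,E_r$ be boundary components of $Y$ with $A(E_j)=0$ and with a common $F_v$-point.*

1. *One has $r\le d_v$.*
2. *If some non-zero linear form $f$ on $G$ is regular on $U$ and along every $E_j$, then $r<d_v$.*
3. *On $Y=X'$ there is such a family with $r=d_v$.*

*Proof.* (1) Work over $F_v$. Let $x\in X$ be the image of the common point, and let $z_1,\dots,z_s$ be local equations of the components of $D$ through $x$. Then $s\le d_v$.

The pullback map from $\Omega^1_X(\log D)$ to the logarithmic forms on $Y$ has determinant with divisor $\sum A(E)E$. So it is invertible at the generic points of $\bigcap E_j$. Taking residues, the vectors $\mathbf m_j=(\operatorname{ord}_{E_j}z_l)_l$ are linearly independent. Hence $r\le s$.

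(2) Suppose that $r=s=d_v$. Then all entries of $\sum\mathbf m_j$ are positive. Let $W$ be the component through $x$ of the intersection of these $s$ divisors. It is projective and $G$-stable, and has a rational point. By Borel's fixed point theorem for split solvable groups [Bor, Proposition 15.2], it has a $G$-fixed rational point $p$. By the maximality of $d_v$, no other component of $D$ passes through $p$.

In formal coordinates $(z,y)$ at $p$, expand $f=\sum f_{\mathbf k}(y)z^{\mathbf k}$. A divisor of log discrepancy zero over a normal crossings pair defines a monomial valuation [JM, Proposition 5.1]. The centre of each $E_j$ is thus a stratum through $x$, and it contains $W$. So $f_{\mathbf k}\ne0$ implies $\langle\mathbf k,\mathbf m_j\rangle\ge0$ for all $j$. In particular, the only exponent $\mathbf k\le0$ that can occur is $0$.

Choose $\partial\in\operatorname{Lie}G$ with $\partial f=1$. It is tangent to $D$ and vanishes at $p$, so
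$$\partial=\sum a_lz_l\,\partial_{z_l}+\sum b_j\,\partial_{y_j},\qquad b_j(p)=0.$$
Only exponents $\mathbf k\le0$ can contribute to the constant term of $\partial f$, and $\mathbf k=0$ contributes zero. This contradicts $\partial f=1$.

(3) Start from a stratum $W$ of $D$ of codimension $d_v$ with an $F_v$-point. Since $W$ is smooth, its $F_v$-points lie in no proper closed $F$-subvariety. It therefore suffices to find, after each blow-up in $X'\to X$, a stratum birational to $W$ which is cut out by $d_v$ divisors of log discrepancy zero.

If the centre does not contain $W$, take the strict transform. Otherwise, by the normal crossings condition, the centre is generically along $W$ an intersection of some of these divisors. The exceptional divisor then has log discrepancy zero, and it can replace one of them. ∎

## 6. Proofs of the main results

### 6.1. Proof of Theorem 1

If $J$ is empty, read $\gamma$ below as an arbitrary positive number. Let $\mathscr R_\delta$ be the ring of Laurent series $\sum\mathfrak c_d(\mathbf LT)^d$ over $\mathscr M$ for which $w(\mathfrak c_d)+2\delta d$ is bounded above. Its elements converge for $|T|<\mathbf L^{-1+\delta}$.

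For $\mathbf m\in\mathbf N^J$, put $A(\mathbf m)=\sum A_im_i$ and $\lambda(\mathbf m)=\sum\lambda_im_i$. Under (4.1),
$$\mathbf u^{\mathbf m}=\mathbf L^{-A(\mathbf m)}(\mathbf LT)^{\lambda(\mathbf m)},\qquad A(\mathbf m)\ge\gamma\,\lambda(\mathbf m).$$
So a series in $(u_i)_{i\in J}$ with coefficients of bounded weight specialises into $\mathscr R_\gamma$.

**The decomposition.** Partition $V$ into finitely many adapted subsets $B$, one of which is $\{0\}$. If $U\ne X$, refine the partition as in Lemma 5.3 for each $v\in S$. On each $B$, the factors in Proposition 4.3 behave as follows.

- By Propositions 5.2 and 2.2, the Euler product is a series with coefficients in $\mathrm{Fil}_0\mathscr E_B$, times $\prod_{\mathbf m}\zeta_{\mathfrak a_{B,\mathbf m}}(\mathbf u^{\mathbf m})$ with $\mathfrak a_{B,\mathbf m}\in\mathrm{Fil}_1\mathscr M$.
- At $v\in\Sigma\setminus S$, and at all $v\in\Sigma$ if $U=X$, the $Z_\beta$ are series in $(u_i)_{i\in J}$ with coefficients of bounded dimension.
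- If $U\ne X$, the product of the factors at $S$ becomes a Laurent polynomial after multiplication by $Q(T)(1-(\mathbf LT)^a)^{b_B}$. Here $a$ is sufficiently divisible, $Q$ is as in the theorem, and $b_B\le\sum d_v$. This follows from Lemmas 5.3 and 5.4(1).

If $U=X$, put $Q=1$ and $b_B=0$. The Kapranov zeta functions do not depend on $\xi\in B$. Summing over $B$ and applying the $\mathscr M$-linear map $\operatorname{ret}$, we obtain
$$Q(T)Z(T)=\sum_B\frac{R_B(T)}{(1-(\mathbf LT)^a)^{b_B}}\prod_{\mathbf m\in\mathbf N^J\setminus\{0\}}\zeta_{\mathfrak a_{B,\mathbf m}}(\mathbf u^{\mathbf m}),\qquad R_B\in\mathscr R_\gamma.\tag{6.1}$$

**Meromorphy.** Fix $0<\delta<\gamma$. In $\zeta_{\mathfrak a_{B,\mathbf m}}(\mathbf u^{\mathbf m})$, the coefficient of $(\mathbf LT)^{j\lambda(\mathbf m)}$ has weight at most $-2j(A(\mathbf m)-1)$. If
$$A(\mathbf m)\ge\gamma/(\gamma-\delta),\tag{6.2}$$
this is at most $-2\delta j\lambda(\mathbf m)$. So the product of all factors satisfying (6.2) lies in $\mathscr R_\delta$. Finitely many factors remain, and their Hodge realisations are rational by (3.1). This proves (1).

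**The leading poles.** For $\delta=\gamma/2$, condition (6.2) reads $A(\mathbf m)\ge2$. The remaining factors are $\zeta_{\mathfrak a}(u_i)$ with $i\in J$ and $A_i=1$. By Proposition 2.2, $\mathfrak a=0$ if the $f_\xi$ with $\xi\in B$ have a pole along $D_i$. Otherwise $\mathfrak a=[\mathcal D_i|_{C_1}]\mathbf L^{1-n}$.

In the latter case, $\mathcal D_i$ is smooth, projective and connected of dimension $n$, so
$$\mathrm{Hdg}(\mathfrak a)=[\mathbf Q(-1)]-[H^{2n-1}(\mathcal D_i)(n-1)]+(\text{terms of weight}\le0).$$
By (3.1), the series $(1-\mathbf Lu_i)\zeta_{\mathfrak a}(u_i)$ has coefficients of bounded weight. Note that $\mathbf Lu_i=(\mathbf LT)^{\lambda_i}$, and take $a$ divisible by all the $\lambda_i$.

Let $r_B\le\operatorname{rk}\operatorname{Pic}(U)$ be the number of these indices $i$ with $\mathfrak a\ne0$. The term of $B$ in (6.1), multiplied by $(1-(\mathbf LT)^a)^{r_B+b_B}$, lies in $\mathscr R_{\gamma/2}$. Since $r_B+b_B\le b$, we get
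$$Q(T)(1-(\mathbf LT)^a)^bZ(T)\in\mathscr R_{\gamma/2}.\tag{6.3}$$

**The value at $\mathbf L^{-1}$.** Let $B\ne\{0\}$. If $r_B=\operatorname{rk}\operatorname{Pic}(U)$, then every $f_\xi$ with $\xi\in B$ is regular on $U$. This is impossible if $U=X$. If $S\ne\varnothing$, Lemma 5.4(2) then allows us to take $b_B<\sum d_v$. In all cases $r_B+b_B<b$, so $B$ contributes zero to the value of (6.3).

It remains to treat $\xi=0$. Call an element of $\widehat{\mathscr M}$ *positive* if it equals $c\mathbf L^e$ plus terms of weight $<2e$, with $c$ a positive integer. Classes of non-empty varieties are positive. So are products and non-empty convergent sums of positive elements.

- The Euler product times $\prod_{i\in J,\,A_i=1}(1-\mathbf Lu_i)$ takes the value $1$ plus terms of negative weight.
- The factors at $v\in\Sigma\setminus S$ take positive values, by (4.3) and Setting 2.
- For $v\in S$, multiply (4.3) by $(1-(\mathbf LT)^a)^{d_v}$. By Lemma 5.4(1), each term takes a value which is zero or positive. By Lemma 5.4(3), at least one is positive.

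Finally, $(1-(\mathbf LT)^a)/(1-(\mathbf LT)^{\lambda_i})$ takes the value $a/\lambda_i$. The value of (6.3) is therefore positive, hence non-zero. ∎

### 6.2. Proof of Theorem 2

**The threefolds.** Let $\mathbf G_a^3$ act on $\mathbf P^3$ by translations. It fixes the plane at infinity $H$ pointwise. Let $Y_1,Y_2\subset H$ be smooth conics meeting in four points. Blow up $Y_1$, then $Y_2$, both viewed in the strict transform of $H$, which remains isomorphic to $H$. Perform this pair of blow-ups $j$ times, and call the result $X_0$.

This is an equivariant compactification whose boundary has strict normal crossings. The multiplicity of $\Delta$ is $4$ along $H$, and $3l$ along the two divisors created in round $l$. Thus $\gamma=1/(3j)$, and only the last two divisors have multiplicity $3j$. They meet in four disjoint curves. All strata have classes in $\mathbf Z[\mathbf L]$.

**Non-trivial characters.** We claim that $V_\nu=0$ for every $\nu$. After the first round we blow up only strata, so it suffices to consider the monomial valuations of the first round. There, every closed stratum contains one of the four triple points.

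Near a triple point, the boundary is $y_1y_2z=0$, where $y_1,y_2$ are equations of the conics. The equation of $H$ pulls back to $y_1y_2z$. A non-zero linear form is
$$f=\frac{\ell(y_1,y_2)}{y_1y_2z},$$
where $\ell$ is a unit or a local equation of a line. So $\ell$ has order at most one, and is divisible by neither $y_1$ nor $y_2$.

Give $y_1,y_2,z$ weights $m_1,m_2,m_0\geq0$, not all zero. If $m_1m_2=0$, then $\nu(\ell)=0$. Otherwise $\nu(\ell)\le\max(m_1,m_2)$. In both cases $\nu(f)<0$, as claimed.

Hence $h_B=1$ for $B\ne\{0\}$, and the non-trivial characters contribute an element of $\mathscr R_\gamma$.

**The trivial character.** Shrink $C_1$ so that the model is constant over it. The term $\xi=0$ is $R(T)\prod_{C_1}\Theta$, where $R\in\mathscr R_\gamma$ is non-zero and has effective coefficients. We work with Hodge–Deligne polynomials.

Write $\Theta=\prod(1-\mu)^{-e_\mu}$, with $\mu$ running over monomials in $q$ and $T$. Put $u=q^{3j-1}T^{3j}$. On the circle $|u|=1$, which bounds our disc, all monomials of $\Theta$ have absolute value at most $1$. Those of absolute value $1$ add up to
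$$1+\frac{2u}{1-u}+\frac{4u^2}{(1-u)^2}=\frac{1+3u^2}{(1-u)^2}.$$
So $e_\mu=0$ if $|\mu|>1$ on this circle. Moreover, for odd $l$,
$$e_{u^{2l}}=\frac1l\sum_{d\mid l}\mathrm{M\ddot ob}(l/d)\,3^d>0 .$$
With $g$ the genus of $C$, (2.2) gives
$$HD\Big(\prod_{C_1}\Theta\Big)=\prod_\mu\left(\frac{(1-x\mu)^g(1-y\mu)^g(1-\mu)^{|\Sigma|-1}}{1-q\mu}\right)^{e_\mu}.$$

Let $l\equiv1\pmod{6j}$, and consider the point
$$T_l=q^{-1+\gamma(1-1/(2l))},$$
at which $qu^{2l}=1$. Each $\mu$ with $e_\mu\ne0$ takes at $T_l$ a negative rational power of $q$ as its value. So the numerators are finite and non-zero there.

The monomial $qu^{2l}$ is primitive, since $\gcd(2l-1,6jl)=1$. Hence $q\mu(T_l)=1$ forces $\mu=q^{p-1}u^{2lp}$ for some $p\ge1$, and $e_\mu\ne0$ then forces $p=1$. The product therefore has a pole of order $e_{u^{2l}}>0$ at $T_l$. Also $HD(R)(T_l)\ne0$, because the leading terms of its summands are positive multiples of powers of $q$.

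So $HD(Z)$ has a pole at every $T_l$. The pole $T_1=q^{-1+\gamma/2}$ proves (2). There are infinitely many $T_l$ in the disc $|T|<|q|^{-1+\gamma}$, which proves (1). ∎

### 6.3. Proof of Theorem 3

Take a constant resolution and $\mathcal G=\mathcal O^n$, so that $V=0$. We have $[C_1]=\mathbf L+1-|\Sigma|$. By Proposition 4.3 and (4.3), $Z(T)$ is $\mathbf L^n\prod_{\mathbf A^1}\Theta$ times a quotient of two polynomials in $1+T\mathscr M[T]$. That quotient affects neither rationality nor meromorphy.

The character of $\prod_{\mathbf A^1}\Theta$ is $\theta^q$, where $\theta=\mathrm{ch}\,\Theta$. Proposition 3.1 bounds the radius from above. Here we enlarge $\Gamma$ if necessary, so that it accounts for the coefficients of a given denominator.

For the converse, we must clear denominators over $K_0(HS)$. Every $\kappa\in\Gamma$ occurs in the character of some Hodge structure $H$. Then $1-\kappa T^c$ divides the character of $\lambda_{-T^c}(H)$. The map $\mathrm{ch}$ is injective and preserves weights, so the meromorphy and rationality statements of Proposition 3.1 hold for $\mathrm{Hdg}(Z)$. ∎

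### 6.4. Proof of Corollary 4

By (6.3), we have $(1-(\mathbf LT)^a)^bZ(T)=\sum\mathfrak c_i(\mathbf LT)^i$ with $w(\mathfrak c_i)\le c-\gamma i$. Put
$$p(d)=\sum_{i\equiv d\ (\mathrm{mod}\ a)}\mathfrak c_i\binom{(d-i)/a+b-1}{b-1}\in\widehat{\mathscr M},$$
where the binomial coefficient is read as a polynomial in $d$. This is a quasi-polynomial, of degree $b-1$ because $\sum\mathfrak c_i\ne0$.

The terms with $i\le d$ add up to $[M_d]\mathbf L^{-d}$. The others have weight at most $c-\gamma d$. An estimate with a larger slope would contradict Theorem 2(2). ∎

### 6.5. Two examples

The following computation is a motivic version of one in [CLT00]. Let $k\ge3$. In the plane at infinity $H\subset\mathbf P^3$, let $Y$ be the curve
$$\Phi=(x_2^3-x_3^3)^k+x_1\Psi=0,$$
with $\Psi$ a general form of degree $3k-1$. It is smooth, and meets the line $x_1=0$ in three points of multiplicity $k$. Let $X_0$ be the blow-up of $\mathbf P^3$ along $Y$, with exceptional divisor $E$. Then $\Delta=4\widetilde H+3E$.

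On $C=\mathbf P^1$ take $\mathcal G=\mathcal O(-2\infty)\oplus\mathcal O^2$, so that $V=\mathbf C\cdot x_1\,dt$. Let $\mathcal X$ be the blow-up of the projective completion of $\mathcal G$ along the closure of $Y\times\mathbf A^1$. The action of $\mathcal G$ lifts to $\mathcal X$ and to its functorial resolution. Let $\mathcal L$ be $\lambda$ times the pulled-back hyperplane at infinity, minus the exceptional divisor, with $\lambda\in\{3,4\}$.

At a point of $\mathbf A^1$, a non-zero principal part is $t^{-N}y$, with $y\in(\mathbf C[t]/t^N)^3$ and $y(0)\ne0$. Its degree is $\lambda N-e$, where $e\le N$ is the order of $\Phi(y)$. Take $\xi\ne0$.

For $N\ge2$ and $e<N$, the set $\{\operatorname{ord}\Phi(y)\ge e\}$ is stable under $y_1\mapsto y_1+\tau t^{N-1}$. So it contributes zero.

The set $\{\Phi(y)=0\}$ is a torsor under $(\mathbf C[t]/t^N)^\times$ over the jets of $Y$. A fibre contributes $\mathbf L^N-\mathbf L^{N-1}$ if $y_1=0$, contributes $-\mathbf L^{N-1}$ if $y_1$ has order $N-1$, and contributes zero otherwise. For $1\le l\le N$, the jets with $\operatorname{ord}y_1\ge l$ have class $3\mathbf L^{N-\lceil l/k\rceil}$.

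The sum over all principal parts is therefore
$$\Theta'_\lambda(T)=1-T^\lambda+(1-T)\sum_{N\ge1}I_NT^{(\lambda-1)N},$$
where $I_1=3\mathbf L-[Y]$ and, for $N\ge2$,
$$I_N=3\mathbf L^{2N}\big(\mathbf L^{-\lceil N/k\rceil}-\mathbf L^{-1-\lceil(N-1)/k\rceil}\big).$$
In particular, $I_{N+k}=\mathbf L^{2k-1}I_N$ for $N\ge2$, and $I_k\ne0$.

**Example 6.1 (the factor $Q$ is necessary).** Take $\lambda=3$, $\mathcal U=\mathcal G$ and $S=\{0\}$, so that $\gamma=\infty$. Proposition 4.3 gives
$$Z(T)=\mathbf L\,Z_0(T,0)+\mathbf L(\mathbf L-1)\,\Theta'_3(T).$$
By (4.3), the first term has poles only on $|T|=\mathbf L^{-1}$. The second has a pole at a zero of $1-\mathbf L^{2k-1}T^{2k}$, and no poles elsewhere. So the best exponent in Bilu's theorem is $\delta=1/(2k)$.

**Example 6.2 (the radius of meromorphy depends on the model).** Take $\lambda=4$ and $\mathcal U=\mathcal X$. We may put $S=\{\infty\}$ without changing $Z$. By Proposition 4.3 and Lemma 5.3,
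$$HD(Z)=R\,\theta^q+R'\,\theta'^{\,q},\qquad\theta=HD(\Theta),\quad\theta'=HD(\Theta_4'),$$
where $R$ and $R'$ are rational and $R'(0)=q(q-1)\ne0$.

By (4.4), the numerator of $\Theta$ is
$$1+\big((\mathbf L-1)[Y]-\mathbf L^2\big)T^3-\big(1+(\mathbf L-1)[Y]\big)T^4+\mathbf L^2T^7.$$
Its non-constant coefficients have weights $3$, $4$ and $4$, so it has no zero for $|T|<\mathbf L^{-1/2}$. By Theorem 3, the zeta function of the constant model is meromorphic on that disc, and so is $\theta^q$.

Now put $z=q^{2k-1}T^{3k}$. On the circle $|z|=1$, the polynomial $(1-z)\theta'$ equals $1+2z$ plus terms of smaller absolute value. Its smallest zeros thus have $z\equiv-1/2$ modulo the maximal ideal, and they are not cyclotomic. By Proposition 3.1, the zeta function of $\mathcal X$ is not meromorphic beyond $|T|=\mathbf L^{-2/3+1/(3k)}$, a radius smaller than $\mathbf L^{-1/2}$.

## Bibliography

[Bil] M. Bilu, *Motivic Euler products and motivic height zeta functions*, Mem. Amer. Math. Soc. 282 (2023), no. 1396; arXiv:1802.06836.

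[BF] M. Bilu, L. Faisant, A motivic Poisson formula for split algebraic tori with an application to motivic height zeta functions, arXiv:2604.03162.

[Bor] A. Borel, *Linear algebraic groups*, second edition, Springer, 1991.

[Bou] D. Bourqui, Produit eulérien motivique et courbes rationnelles sur les variétés toriques, Compos. Math. 145 (2009), 1360–1400.

[BSD] R. de la Bretèche, P. Swinnerton-Dyer, Fonction zêta des hauteurs associée à une certaine surface cubique, Bull. Soc. Math. France 135 (2007), 65–92.

[CL] A. Chambert-Loir, F. Loeser, Motivic height zeta functions, Amer. J. Math. 138 (2016), 1–59.

[CLT00] A. Chambert-Loir, Yu. Tschinkel, Points of bounded height on equivariant compactifications of vector groups, II, J. Number Theory 85 (2000), 172–188.

[CLT02] A. Chambert-Loir, Yu. Tschinkel, On the distribution of points of bounded height on equivariant compactifications of vector groups, Invent. Math. 148 (2002), 421–452.

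[CLT12] A. Chambert-Loir, Yu. Tschinkel, Integral points of bounded height on partial equivariant compactifications of vector groups, Duke Math. J. 161 (2012), 2799–2836.

[DL] J. Denef, F. Loeser, Germs of arcs on singular algebraic varieties and motivic integration, Invent. Math. 135 (1999), 201–232.

[dSW] M. du Sautoy, L. Woodward, *Zeta functions of groups and rings*, Lecture Notes in Math. 1925, Springer, 2008.

[Est] T. Estermann, On certain functions represented by Dirichlet series, Proc. London Math. Soc. (2) 27 (1928), 435–448.

[Fa1] L. Faisant, Geometric Batyrev–Manin–Peyre for equivariant compactifications of additive groups, arXiv:2106.11898.

[Fa2] L. Faisant, Motivic distribution of rational curves and twisted products of toric varieties, arXiv:2302.07339.

[GLM] S. M. Gusein-Zade, I. Luengo, A. Melle-Hernández, A power structure over the Grothendieck ring of varieties, Math. Res. Lett. 11 (2004), 49–57.

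[HK] E. Hrushovski, D. Kazhdan, Motivic Poisson summation, Mosc. Math. J. 9 (2009), 569–623.

[HT] B. Hassett, Yu. Tschinkel, Geometry of equivariant compactifications of $\mathbf G_a^n$, Int. Math. Res. Not. (1999), no. 22, 1211–1230.

[JM] M. Jonsson, M. Mustaţă, Valuations and asymptotic invariants for sequences of ideals, Ann. Inst. Fourier 62 (2012), 2145–2209.

[Kol] J. Kollár, *Lectures on resolution of singularities*, Ann. of Math. Studies 166, Princeton University Press, 2007.

[Kur] N. Kurokawa, On the meromorphy of Euler products I, Proc. London Math. Soc. (3) 53 (1986), 1–47.

[Loo] E. Looijenga, Motivic measures, Astérisque 276 (2002), 267–297.

[TTT] R. Takloo-Bighash, S. Tanimoto, Yu. Tschinkel, Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces, arXiv:2612.37749.
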